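\documentclass[aps,pra,amsfonts,amsmath,amssymb,onecolumn]{revtex4-2}
\usepackage{amsthm,hyperref}

\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bt}{{\boldsymbol\theta}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Op}{Op}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Sharp thermalisation time of a Bose-Hubbard dimer with jittered tunnelling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work on the modulated Bose-Hubbard dimer has linked classical chaos, exponential growth of the fidelity out-of-time-order correlator (FOTOC), and relaxation to infinite temperature. We prove this link for every non-zero interaction and every modulation amplitude and frequency, provided the tunnelling rate receives an arbitrarily small random offset in each cycle. The classical Lyapunov exponent per cycle, $\lambda$, is then positive. For $N\to\infty$ bosons and a typical realisation of the drive, the FOTOC grows at rate $2\lambda$ and reaches its thermal value abruptly after $\ln N/(2\lambda)$ cycles. All moments of the propagator converge to those of a Haar-random parity-conserving unitary, at an exponential rate independent of $N$ and of the order of the moment. Repeating a sufficiently long stretch of the waveform gives strictly periodic drives that satisfy weak Floquet eigenstate thermalisation.
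\end{abstract}

\maketitle

\section{Introduction}

An isolated, interacting quantum system under a time-dependent drive is generally expected to heat until its simple observables take their infinite-temperature values~\cite{DAlessio}. Near a classical limit, this process should be governed by chaos and be visible in the growth of out-of-time-order correlators. It is difficult to derive this picture from a given Hamiltonian, because thermalisation sets in at the Ehrenfest time, where the usual semiclassical approximations fail.

The Bose-Hubbard dimer with modulated tunnelling is a natural test case. Kidd, Safavi-Naini and Corney~\cite{Kidd2020} computed its fidelity out-of-time-order correlator (FOTOC)~\cite{LewisSwan} for up to $N=1000$ bosons. In the chaotic regime they observed exponential growth, saturation at the infinite-temperature value, large Shannon entropy and random-matrix level statistics. A kicked dimer was studied in Ref.~\cite{Liang}, and semiclassical arguments for growth and saturation were given in Refs.~\cite{Lerose,Rammensee}. Growth alone does not imply thermalisation, since a saddle point can also produce it~\cite{Xu,Kidd2021}.

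Rigorous results on wave packets describe their spreading up to the Ehrenfest time~\cite{Combescure,Taboada}. For uniformly hyperbolic systems, with or without random perturbations, equidistribution is known on at most logarithmic time scales~\cite{Bonechi,Bouclet,Eswarathasan,Ingremeau}. At fixed dimension, random driving of a controllable system eventually produces unitary designs~\cite{Banchi}, and size-independent spectral gaps are now known for random qubit circuits~\cite{Baer}. For collective spins, rapid randomisation was seen numerically in Ref.~\cite{Oszmaniec}. Closest to our work, Bringewatt \textit{et al.}~\cite{Bringewatt} found a size-independent gap governing the mean quantum Fisher information in a Brownian model of twisting about isotropically random axes.

In this paper we keep the Hamiltonian of Ref.~\cite{Kidd2020} and add one small random number per cycle to the tunnelling rate. We make no assumption of chaos, and the noise need not be isotropic or strong. We determine the growth rate of the FOTOC (Theorem~\ref{th:growth}), prove a spectral gap common to all moments of the propagator (Theorem~\ref{th:gap}), and find the thermalisation time including its prefactor (Theorem~\ref{th:sharp}). To our knowledge, the last two results have not been proved for any driven collective spin. We first introduce the model and establish its classical properties. We then treat scrambling before the Ehrenfest time, and finally thermalisation at all later times, including the consequences for periodic drives.

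\section{The driven dimer}

The two-mode Hamiltonian acts on the space $V$ of a spin $S=N/2$, of dimension $D=N+1$:
\begin{equation}\label{eq:H}
\hat H=2U\hat S_z^2-2J(t)\hat S_x,\qquad J(t)=J_0+\theta_n+\mu\cos\omega t\quad\text{for }(n-1)T\le t<nT,
\end{equation}
where $T=2\pi/\omega$. The offsets $\theta_n$ are independent and uniform on $[-\varepsilon,\varepsilon]$. Throughout, the parameters
\[
u=NU\neq0,\qquad \varepsilon>0,\qquad \omega>0,\qquad J_0,\mu\in\mathbb R
\]
are arbitrary and fixed as $N\to\infty$, and constants may depend on them. We write $\hat U_\theta$ for the one-cycle propagator and $\hat U(n)=\hat U_{\theta_n}\cdots\hat U_{\theta_1}$. Brackets $\avg{\cdot}$ denote quantum expectations in a single realisation, and $\E$ denotes the average over offsets. The parity $\hat P=e^{i\pi(\hat S_x-S)}$ is conserved. Its eigenspaces $V_\pm$ have projectors $\hat P_\pm$ and dimensions $D_\pm\ge N/2$.

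The mean-field motion of $r=(x,y,z)$ on the unit sphere has Hamiltonian $uz^2-2Jx$, with $\{x,y\}=z$ and cyclic permutations. Thus
\begin{equation}\label{eq:mf}
\dot r=b(r)=\bigl(-2uyz,\;2(J+ux)z,\;-2Jy\bigr).
\end{equation}
The one-cycle map $\Phi_\theta$ is analytic in $(\theta,r)$ for all real $\theta$ and preserves the normalised area $dr$. It commutes with $P(x,y,z)=(x,-y,-z)$ and fixes the points $(\pm1,0,0)$, which we call the poles. For a word $\bt=(\theta_1,\dots,\theta_n)$ we write $\Phi_\bt$, or $\Phi^n$, for $\Phi_{\theta_n}\circ\dots\circ\Phi_{\theta_1}$, and we set $r_n=\Phi^n r_0$. We also use $s=y+iz=\sqrt{1-x^2}\,e^{i\phi}$, for which $\{\phi,x\}=1$.

Quantum and classical observables are related through spin coherent states by $\Op(f)=D\int f(r)\ket r\bra r\,dr$. The Husimi measure $\nu$ of a state is defined by $\avg{\Op(f)}=\int f\,d\nu$. We have $\Op(r)=\hat{\mathbf S}/(S+1)$, and $\Op(f)^2\le\Op(f^2)$ for real $f$. We use the standard product and Egorov formulae~\cite{BMS,Charles,Zelditch},
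\begin{align}
\Op(f)\Op(g)&=\Op(fg)+N^{-1}\Op\bigl(B(df,dg)\bigr)+O(N^{-2}),\label{eq:product}\\
\hat U_\theta^\dagger\Op(f)\hat U_\theta&=\Op(f\circ\Phi_\theta)+O(N^{-1}).\label{eq:egorov}
\end{align}
Here $B$ is a fixed smooth bilinear form. The remainders are bounded in operator norm by finitely many derivatives of $f$ and $g$, uniformly for $|\theta|\le\varepsilon$. The same formulae hold on tensor products of copies of $V$ and its complex conjugate $\bar V$, with one sphere for each factor.

The response to a change of offset is generated by the function $g_\theta(r)=\int_0^Tx(t)\,dt$, evaluated along the trajectory from $r$. First-order perturbation theory gives
\begin{equation}\label{eq:response}
\partial_{\theta_j}(f\circ\Phi_\bt)=-2\{f\circ\Phi_\bt,g_{\bt,j}\},\qquad
g_{\bt,j}=g_{\theta_j}\circ\Phi_{\theta_{j-1}}\circ\dots\circ\Phi_{\theta_1}.
\end{equation}
Let $\Gamma$ be the group generated by all $\Phi_\theta$ with $\theta\in\mathbb R$. Let $\mathcal G$ be the $C^\infty$-closed complex span of the functions $g_\theta\circ\Psi$, with $\theta\in\mathbb R$ and $\Psi\in\Gamma$. We study $\mathcal G$ using large offsets, and analyticity will carry the conclusions back to small ones.

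\begin{lemma}\label{lem:algebra}
For every $\alpha$, the twist $\Theta_\alpha(x,s)=(x,e^{-i(\alpha+uTx)}s)$ is a $C^\infty$ limit of maps $\Phi_\theta$. The space $\mathcal G$ contains $x$, $y^2-z^2$, $yz$, and every smooth $P$-invariant function of mean zero that vanishes near the poles.
\end{lemma}

\begin{proof}
Put $s=e^{-i\varphi}\tilde s$ with $\varphi=2\int_0^tJ$. Equation~\eqref{eq:mf} becomes
\[
\dot x=-u\operatorname{Im}(e^{-2i\varphi}\tilde s^2),\qquad \dot{\tilde s}=-iux\,(\tilde s-e^{2i\varphi}\tilde s^*).
\]
As $\theta\to\infty$, integration by parts shows that the oscillating terms contribute $O(1/\theta)$. All derivatives with respect to the initial point are bounded uniformly in $\theta$, by Gr\"onwall's inequality. The flow therefore converges in $C^\infty$ to $(x,e^{-iuxt}\tilde s)$. Taking the limit with $\varphi(T)=\alpha$ modulo $2\pi$ gives $\Theta_\alpha$, and also $g_\theta\to Tx$.

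Next, $\dot x=(u/2J)\,d(z^2)/dt$ exactly. Hence $\theta[x(t)-x(0)]=\frac u2[z(t)^2-z(0)^2]+O(1/\theta)$, and integration over the cycle gives
\[
\theta(g_\theta-Tx)\to\tfrac14uT(y^2-z^2)\quad\text{in }C^\infty.
\]
The space $\mathcal G$ is invariant under $\Theta_\alpha^{\pm1}$, and so under rotations about the $x$ axis. It thus contains $x$, $s^2$ and $s^{*2}$.

For $f\in\mathcal G$, differentiating $f\circ\Phi_\theta^{-1}\circ\Phi_{\theta'}$ at $\theta'=\theta$ shows that $\{f,g_\theta\}\in\mathcal G$. By $\Gamma$-invariance, $\mathcal G$ is closed under Poisson brackets.

Consider the closed space $\mathcal A$ of smooth functions $a(x)$ with $as^2\in\mathcal G$. It contains $1$, and the twists show that it is stable under multiplication by $e^{\pm i\beta x}$, where $\beta=2uT\ne0$. For $a,\tilde a\in\mathcal A$ we have
\[
\{\tilde as^2,\{as^2,s^{*2}\}\}=-4\,[a(1-x^2)^2]''\,\tilde as^2 .
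\]
Taking $a=1$ shows that $\mathcal A$ is stable under multiplication by $x^2$, and hence by every smooth even function. It therefore contains $a_1=\sin\beta x$, then $x\sin^2\beta x$, and then $a_2=[x\sin^2(\beta x)(1-x^2)^2]''$. The smooth even functions $a_1/x$ and $a_2/x$ have no common zero in $(-1,1)$. Every odd function in $C_c^\infty(-1,1)$ is thus a combination of $a_1$ and $a_2$ with smooth even coefficients. It follows that $\mathcal A\supset C_c^\infty(-1,1)$.

Finally, let $a,\chi\in C_c^\infty(-1,1)$, with $\chi=1$ near the support of $a$. Then
\begin{align*}
\{ae^{ij\phi},x\chi e^{2i\phi}\}-\{xae^{ij\phi},\chi e^{2i\phi}\}&=i(j+2)\,ae^{i(j+2)\phi},\\
\{ae^{2i\phi},\chi e^{-2i\phi}\}&=2ia'.
\end{align*}
Induction and complex conjugation give all non-zero even Fourier modes, and the second identity gives the zero modes of mean zero. Fourier expansion in $\phi$ completes the proof.
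\end{proof}

The first consequence is that the maps have no common invariant structure of the following two kinds.

\begin{lemma}\label{lem:rigid}
(a) No probability measure on the unit tangent bundle of the sphere is invariant under $\Phi_\theta$ for almost every $|\theta|\le\varepsilon$. (b) A positive trace-class operator on the mean-zero functions in $L^2(dr)$ that commutes with composition by these maps is zero.
\end{lemma}

\begin{proof}
Pair the measure, or the kernel of the operator, with analytic test functions. The invariance condition is then analytic in $\theta$, so it holds for $\Gamma$ and for the twists. Differentiating in $\theta$, conjugating by $\Gamma$ and taking limits gives invariance under the Hamiltonian flow of every real $g\in\mathcal G$.

(a) A twist shears tangent vectors by $\delta\phi\mapsto\delta\phi-uT\delta x$. Poincar\'e recurrence forces $dx(v)=0$ for all $v$ in the support. Differentiating this condition along the flows of $yz$ and $y^2-z^2$ gives $d(s^2)(v)=0$, so $v$ is based at a pole. There, rotation invariance makes the measure uniform in direction. The hyperbolic linearised flow of $yz$ does not preserve that measure.

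(b) An eigenspace with non-zero eigenvalue is finite dimensional and rotation invariant, so it is spanned by functions $a(x)e^{ij\phi}$. If $j\ne0$, the images of such a function under powers of a twist are linearly independent. The eigenspace therefore consists of functions $a(x)$. It also contains $\{a,yz\}=a'(x)(z^2-y^2)$, which forces $a$ to be constant, and hence zero.
\end{proof}

The second consequence concerns words of bounded length, and is an accessibility statement of the kind used in discrete-time control~\cite{Jakubczyk}. For a pair of points $p=(r,r')$, define
\[
\Delta(p)=\min\bigl(|r-r'|,\,|r-Pr'|,\,|r-Pr|,\,|r'-Pr'|\bigr).
\]
The set $\mathcal X=\{\Delta>0\}$ is invariant. It is connected, because its complement has codimension two.

\begin{lemma}\label{lem:words}
For each $k\ge1$ there is an $m$ such that the functions $g=g_{\bt,j}$, with $\bt\in[-\varepsilon,\varepsilon]^m$ and $j\le m$, have two properties. (a) If $\sum_{i=1}^k[g(r_i)-g(r_i')]=0$ for all of them, then $r_1=r_i'$ or $r_1=Pr_i'$ for some $i$. (b) Their Hamiltonian vector fields, acting on both points of a pair, span every tangent space of $\mathcal X$.
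\end{lemma}

\begin{proof}
Consider functionals $g\mapsto\sum_{i=1}^{2k}[a_ig(r_i)+dg_{r_i}(v_i)]$ with $\sum_i(a_i^2+|v_i|^2)=1$. The data $(r_i,a_i,v_i)$ form a compact analytic manifold, on which $\Gamma$ acts analytically by transport and normalisation. The ring of analytic functions on such a manifold is Noetherian~\cite{Frisch}, so decreasing chains of common zero sets stabilise.

Let $Z_m$ be the set of data that annihilate all the functions in the statement. By analyticity, it is unchanged if all real $\bt$ are allowed. The chain $Z_m$ stabilises at a set $Z$ with $\Phi_\theta Z\subset Z$. The images of $Z$ under powers of $\Phi_\theta$ also stabilise, so $\Phi_\theta Z=Z$. Hence $Z$ is $\Gamma$-invariant, and its functionals annihilate $\mathcal G$.

By Lemma~\ref{lem:algebra}, elements of $\mathcal G$ can be prescribed freely near finitely many non-polar points, subject only to parity. This proves (b). In (a), it shows that the non-polar points of the two lists agree up to parity, with multiplicity. Testing with $g=x$ then matches the numbers of points at each pole.
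\end{proof}

We can now show that the classical dynamics is chaotic. The passage from expansion of tangent vectors to mixing of pairs follows Refs.~\cite{Baxendale,DKK,Blumenthal}.

\begin{lemma}\label{lem:classical}
There are constants $\lambda,c_1>0$ with the following properties.

(a) For continuous $F$, we have $\E F(\Phi^np)\to\iint F\,dr\,dr'$ as $n\to\infty$, uniformly over pairs with $\Delta(p)\ge e^{-c_1n}$.

(b) If $r_0$ is not a pole, the law of $r_n$ tends to $dr$, and $n^{-1}\ln\|d\Phi^n(r_0)\|\to\lambda$ almost surely. Moreover, let $\Psi_i$ be the map for cycles $im+1,\dots,(i+1)m$. Then almost surely
\begin{equation}\label{eq:blocks}
\lim_{I\to\infty}\frac1{Im}\sum_{i<I}\ln\|d\Psi_i(r_{im})\|=\lambda_m,\qquad\text{where }\lim_{m\to\infty}\lambda_m=\lambda.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Smoothing.} Fix $p\in\mathcal X$ and choose a word at which the rank of $\bt\mapsto\Phi_\bt p$ is largest among words of all lengths. If this rank were less than four, Eq.~\eqref{eq:response} and Lemma~\ref{lem:words}(b) would let us raise it by appending another word. For some length the rank is therefore four at one word, and by analyticity at almost every word. The law of $\Phi_\bt p$ then has a density. It is continuous in total variation at $p$, as one sees by using four of the offsets as local coordinates outside a set of small probability.

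\textit{Mixing.} Let $\mathcal PF=\E\,F\circ\Phi_\theta$, a contraction on $L^2(dr\,dr')$. We use Foguel's argument~\cite{Foguel}. Since
\[
\|(1-\mathcal P^{\dagger m}\mathcal P^m)\mathcal P^nF\|^2\le\|\mathcal P^nF\|^2-\|\mathcal P^{n+m}F\|^2\to0,
\]
any weak limit point $F_\infty$ of $\mathcal P^nF$ satisfies $\|\mathcal P^mF_\infty\|=\|F_\infty\|$. By strict convexity, $F_\infty\circ\Phi_\bt$ is independent of $\bt$. Equation~\eqref{eq:response} and Lemma~\ref{lem:words}(b) show that it is constant. Thus $\mathcal P^nF\to\iint F$ weakly. By the smoothing step, the convergence is uniform on compact subsets of $\mathcal X$.

In particular, the law of $r_n$ is eventually absolutely continuous and tends to $dr$, and $dr$ is ergodic for every power of the one-point chain. The ergodic theorems of Birkhoff and Kingman give (b), except for the positivity of $\lambda$.

\textit{Expansion.} We use the following criterion for compactly supported random walks of smooth area-preserving maps of a closed surface (Refs.~\cite{Chung,Avila}, as stated in Sec.~1 of Ref.~\cite{Potrie}). Either there is an $m$ with
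\begin{equation}\label{eq:expansion}
\E\ln|d\Phi^m v|\ge1\quad\text{for all unit tangent vectors }v,
\end{equation}
or some ergodic stationary measure carries an invariant measurable line field or conformal structure. By the mixing step, the only ergodic stationary measures here are $dr$ and the point masses at the poles. All three are invariant, so the second alternative would give a measure forbidden by Lemma~\ref{lem:rigid}(a). Hence Eq.~\eqref{eq:expansion} holds, and $\lambda\ge1/m>0$.

For small $a>0$, Eq.~\eqref{eq:expansion} gives $\E|d\Phi^mv|^{-a}\le e^{-a/2}$. Linearising for nearby points, and using the Lipschitz bound on the inverse maps otherwise, we obtain $\E|\Phi^mr-\Phi^mr'|^{-a}\le e^{-a/3}|r-r'|^{-a}+C$. Iteration for each of the four distances in $\Delta$ gives
\[
\E\,\Delta(\Phi^np)^{-a}\le Ce^{-cn}\Delta(p)^{-a}+C
\]
for some $c>0$. With $c_1=c/(2a)$, the laws after $\lfloor n/2\rfloor$ cycles are uniformly tight in $\mathcal X$. Uniform convergence on compact sets, applied to the remaining cycles, proves (a).
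\end{proof}

\section{Scrambling}

Following Refs.~\cite{LewisSwan,Kidd2020}, we start from a coherent state $\ket{r_0}$ and choose $\hat w=w\cdot\hat{\mathbf S}$ with $w=r_0$. Let $\hat w(n)=\hat U(n)^\dagger\hat w\hat U(n)$. The FOTOC is $1-|\avg{e^{i\delta\hat w(n)}}|^2$, and as in those works we study its leading term for small $\delta$. This term and its infinite-temperature value are
\begin{equation}
C(n)=\delta^2\var[\hat w(n)],\qquad C_{\rm diag}=\delta^2N(N+2)/12 .
\end{equation}
Linearised classical motion predicts the variance $\sigma^2$, and hence the Ehrenfest time $n_*$, to be
\begin{equation}
\sigma^2=\frac N4\,|\nabla(w\cdot\Phi^n)(r_0)|^2,\qquad n_*=\frac{\ln N}{2\lambda}.
\end{equation}
The relation $\lambda_Q=2\lambda/T$ for the quantum Lyapunov exponent is expected from Refs.~\cite{LewisSwan,Lerose}. We need it up to any fraction of $n_*$ below one, with the typical stretching rate rather than the largest one controlling the errors.

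\begin{theorem}\label{th:growth}
Let $r_0$ not be a pole, and let $N,n\to\infty$ with $\limsup n/n_*<1$. Then, in probability,
\[
\frac{\var[\hat w(n)]}{\sigma^2}\to1,\qquad\frac1n\ln\frac{\sigma^2}{N}\to2\lambda,
\]
and the quantum distribution of $[\hat w(n)-\avg{\hat w(n)}]/\sigma$ tends to the standard Gaussian.
\end{theorem}

\begin{proof}
\textit{A comparison inequality.} Let $f\ge0$ be smooth and let $g$ be real with $|g|\le\kappa f$. Then $\Op(g)^2\le\kappa^2\Op(f^2)$. Since $|df|^2\le Cf$, Eq.~\eqref{eq:product} gives $\Op(f^2)\le\Op(f)^2+C\Op(f)/N+C/N^2$. For unit vectors $\psi$ it follows that
\begin{equation}\label{eq:compare}
\|\Op(g)\psi\|\le\kappa\bigl(\|\Op(f)\psi\|+C_f/N\bigr),
\end{equation}
where $C_f$ depends only on finitely many derivatives of $f$.

\textit{Localisation.} Define $q_j(r)=1-r_j\cdot r=|r-r_j|^2/2$ and $e_j=\|\Op(q_j)\hat U(j)\psi\|$. Note that $e_j\ge1/(S+1)$. Fix a block length $m$, and let $\Psi$ be the map for cycles $j+1,\dots,j+m$. Choose $\eta=\eta(m)>0$ so that $q_{j+m}\circ\Psi\le2\|d\Psi(r_j)\|^2q_j$ wherever $q_j\le\eta$.

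The function $f_j=\eta q_j/(\eta+q_j)$ lies between $\frac12\min(q_j,\eta)$ and $\min(q_j,\eta)$. Since $\|d\Psi\|\ge1$, we have $f_{j+m}\circ\Psi\le4\|d\Psi(r_j)\|^2f_j$ on the whole sphere. Put $\tilde e_j=\|\Op(f_j)\hat U(j)\psi\|+C/N$, with $C=C(m)$ large. Equations~\eqref{eq:egorov} and~\eqref{eq:compare} give
\[
\tilde e_{j+m}\le6\|d\Psi(r_j)\|^2\,\tilde e_j .
\]
They also show that $e_j$ and $\tilde e_j$ are comparable, and that an incomplete block costs a bounded factor, with constants depending only on $m$. We apply Eq.~\eqref{eq:blocks} and then take $m$ large. Almost surely,
\begin{equation}\label{eq:local}
e_j\le e^{2\lambda j+o(n)}e_0\qquad(0\le j\le n),
\end{equation}
where $o(n)$ is independent of $j$, $N$ and $\psi$.

\textit{Linearisation.} Let $p_j$ be the tangential gradient of $w\cdot\Phi_{\theta_n}\circ\dots\circ\Phi_{\theta_{j+1}}$ at $r_j$, and put $l_j(r)=p_j\cdot r$. Taking differences of the partial sums in Eq.~\eqref{eq:blocks} gives $|p_j|\le e^{\lambda(n-j)+o(n)}$, uniformly in $j$. We also have
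\[
|l_{j+1}\circ\Phi_{\theta_{j+1}}-l_j|\le C|p_{j+1}|\,q_j,\qquad w\cdot r=l_n+(w\cdot r_n)(1-q_n),
\]
the first by Taylor's theorem. By Eqs.~\eqref{eq:egorov} and~\eqref{eq:compare}, replacing $\hat U_{\theta_{j+1}}^\dagger\Op(l_{j+1})\hat U_{\theta_{j+1}}$ by $\Op(l_j)$ on the vector $\hat U(j)\psi$ costs at most $C|p_{j+1}|e_j$. We sum over $j$, use Eq.~\eqref{eq:local} and multiply by $S+1$:
\begin{equation}\label{eq:linear}
\bigl\|[\hat w(n)-(S+1)w\cdot r_n-p_0\cdot\hat{\mathbf S}]\psi\bigr\|\le e^{2\lambda n+o(n)}\bigl\|(S+1-r_0\cdot\hat{\mathbf S})\psi\bigr\| .
\end{equation}
In the state $\ket{r_0}$, the operator $p_0\cdot\hat{\mathbf S}$ has mean zero and variance $N|p_0|^2/4=\sigma^2$.

\textit{Size of the main term.} Let $v$ be the unit vector at $r_{n-1}$ along the image of the direction most stretched by $d\Phi^{n-1}(r_0)$. Then
\[
|p_0|\ge\|d\Phi^{n-1}(r_0)\|\;|w\cdot d\Phi_{\theta_n}v|,
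\]
and $\theta_n$ is independent of $v$. Suppose that $v$ is based at a point with $x\ne0$. Then neither $d\Theta_0v$ nor $w$ is parallel to the $x$ axis, so $w\cdot d\Theta_\alpha v$ depends on $\alpha$. By Lemma~\ref{lem:algebra}, the analytic function $\theta\mapsto w\cdot d\Phi_\theta v$ is not identically zero.

By compactness, the probability that $|w\cdot d\Phi_\theta v|\le\eta$ tends to zero with $\eta$, uniformly over base points with $|x|\ge\eta'>0$. Since the law of $r_{n-1}$ tends to $dr$, the remaining base points have limiting probability $\eta'$, which is arbitrary. Thus $|p_0|=e^{\lambda n+o(n)}$ in probability. The error in Eq.~\eqref{eq:linear}, relative to $\sigma$, is then $e^{\lambda n+o(n)}/\sqrt N\to0$. Taking $\psi=\ket{r_0}$ proves the first two claims.

\textit{Gaussian limit.} Put $\hat A=[\hat w(n)-(S+1)w\cdot r_n]/\sigma$ and $\hat A_0=p_0\cdot\hat{\mathbf S}/\sigma$. The state $e^{it\hat A_0}\ket{r_0}$ is coherent and lies at an angle $2|t|/\sqrt N$ from $r_0$. For this state, the last norm in Eq.~\eqref{eq:linear} is $O(1+t^2)$. Duhamel's formula gives $\|(e^{it\hat A}-e^{it\hat A_0})\ket{r_0}\|\to0$, while $\avg{e^{it\hat A_0}}=\cos^N(t/\sqrt N)\to e^{-t^2/2}$.
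\end{proof}

\section{Thermalisation}

Beyond the Ehrenfest time we compare $\hat U(n)$ with a Haar-random element $W$ of $K=\mathrm U(V_+)\times\mathrm U(V_-)$, the group of all parity-conserving unitaries. The $k$th moments are the averages of $\pi_k(W)=W^{\otimes k}\otimes\bar W^{\otimes k}$. Their Haar average $\Pi_k$ is the orthogonal projector onto the $K$-invariant vectors.

\begin{theorem}\label{th:gap}
There is a rate $\gamma>0$, depending only on $u,J_0,\mu,\omega,\varepsilon$, with the following property. For every $k$ there are constants $C_k$ and $N_k$ such that, in operator norm,
\begin{equation}\label{eq:gap}
\bigl\|\E\,\pi_k(\hat U(n))-\Pi_k\bigr\|\le C_ke^{-\gamma n}\qquad\text{for all }N\ge N_k,\ n\ge0 .
\end{equation}
\end{theorem}

The proof has two parts. Averaging over the offsets destroys any amplitude in which a forward trajectory is not paired with a backward one. A pair that is close, but not exactly contracted, is in turn pulled apart by the chaotic motion. We begin with the second effect. The argument uses a two-microlocal measure~\cite{Fermanian} and reduced states in the manner of Bekka~\cite{Bekka}. For related gaps of classical transfer operators, see Ref.~\cite{DeWitt}.

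Identify $V\otimes\bar V$ with the operators on $V$, with inner product $D^{-1}\Tr A^\dagger B$. The superoperators $L_a=[\hat S_a,\,\cdot\,]$ satisfy $\mathbf L^2=\ell(\ell+1)$ with $0\le\ell\le N$, and the multiplet $\ell=0$ is spanned by the identity. The index $\ell$ measures the separation of the pair, because
\begin{equation}\label{eq:separation}
\mathbf L^2/S^2=\Op(|r-r'|^2)+O(1/N).
\end{equation}

\begin{lemma}\label{lem:pair}
There are $c,\eta\in(0,1)$ such that the following holds for all large $N$. For any measurable family of unitaries $W_\theta$ on any auxiliary space, and any vector $\xi$ in the tensor product that is supported on $1\le\ell\le\eta N$,
\[
\bigl|\E\,\bra\xi\pi_1(\hat U_\theta)\otimes W_\theta\ket\xi\bigr|\le(1-c)\|\xi\|^2 .
\]
\end{lemma}

\begin{proof}
Suppose not. Along a sequence $N\to\infty$ there are then unit vectors $\xi$ supported on $1\le\ell\le o(N)$, and phases $\zeta$, with $\E\|[\pi_1(\hat U_\theta)\otimes W_\theta-\zeta]\xi\|^2\to0$. Let $\varrho$ be the reduced state of $\xi$ on $V\otimes\bar V$. Passing to subsequences, here and below, we have
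\begin{equation}\label{eq:almost}
\|\pi_1(\hat U_\theta)\varrho\,\pi_1(\hat U_\theta)^\dagger-\varrho\|_1\to0\quad\text{for almost every }|\theta|\le\varepsilon .
\end{equation}

\textit{Bounded $\ell$.} The map $\Op$ is a contraction from $L^2(dr)$. It sends the spherical harmonics of degree $\ell$ onto the multiplet $\ell$, and is asymptotically isometric for fixed $\ell$. The limit of the forms $\bra{\Op(f)}\varrho\ket{\Op(g)}$ thus defines a positive trace-class operator on mean-zero functions. It is invariant by Eqs.~\eqref{eq:egorov} and~\eqref{eq:almost}, and so vanishes by Lemma~\ref{lem:rigid}(b). Hence the weight of $\varrho$ on each fixed multiplet tends to zero. With $\Lambda=\ell+\frac12$ and $\Xi=\Lambda^{-1}+\Lambda/N$, this gives $\Tr\varrho\,\Xi\to0$.

\textit{Equations of motion.} Write $\mathcal O(h)$ for a superoperator that changes $\ell$ by a bounded amount and has norm at most $Ch(\ell)$ on each multiplet, uniformly in $N$. Let $X_a$ be left multiplication by $\hat S_a/S$. It is a vector operator under $\mathbf L$, so it changes $\ell$ by at most one and $X_a=\mathcal O(1)$. Right multiplication by $\hat S_a/S$ is $X_a-L_a/S$, and therefore
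\begin{equation}\label{eq:leibniz}
S^{-1}[\hat S_a\hat S_b,\,\cdot\,]=X_aL_b+X_bL_a-L_bL_a/S .
\end{equation}
In particular, $\mathcal H=[\hat H,\,\cdot\,]=\mathcal O(\Lambda)$. Equality of the left and right Casimir operators gives $\mathbf X\cdot\mathbf L+\mathbf L\cdot\mathbf X=\mathbf L^2/S$.

Put $Y_a=L_a/\Lambda$. The angular-momentum commutators and the bound $[X_a,\Lambda^{-1}]=\mathcal O(\Lambda^{-2})$ show that the six bounded Hermitian operators $X_a,Y_a$ commute up to $\mathcal O(\Xi)$. To the same accuracy, $\mathbf X^2=\mathbf Y^2=1$ and $\mathbf X\cdot\mathbf Y=0$. The Heisenberg equations for $\hat{\mathbf S}$, together with Eq.~\eqref{eq:leibniz}, give
\[
i[\mathcal H,\mathbf X]=b(\mathbf X)+\mathcal O(\Xi),\qquad i[\mathcal H,\mathbf L]=b'(\mathbf X)\mathbf L+\mathcal O(\Lambda\Xi),
\]
where $b'$ is the Jacobian matrix of the vector field~\eqref{eq:mf}. This determines the commutator of $\mathcal H$ with $\Lambda^2=\mathbf L^2+\frac14$. Between multiplets with eigenvalues $\Lambda_1$ and $\Lambda_2$, we have $[\mathcal H,\Lambda^{-1}]=-[\mathcal H,\Lambda^2]/[\Lambda_1\Lambda_2(\Lambda_1+\Lambda_2)]$. Hence
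\[
i[\mathcal H,\mathbf Y]=b'(\mathbf X)\mathbf Y-\bigl(\mathbf Y\cdot b'(\mathbf X)\mathbf Y\bigr)\mathbf Y+\mathcal O(\Xi).
\]
Up to $\mathcal O(\Xi)$, these are the classical equations for a point and a unit tangent vector.

\textit{The limiting measure.} Fix an offset satisfying Eq.~\eqref{eq:almost}, and let $\varrho(t)$ be the evolved state during that cycle. If $R=\mathcal O(\Xi)$, then $\Xi^{-1/2}R\,\Xi^{-1/2}$ is bounded, so $|\Tr\varrho(t)R|\le C\Tr\varrho(t)\Xi$. Since $[\mathcal H,\Xi]=\mathcal O(\Xi)$, Gr\"onwall's inequality gives $\Tr\varrho(t)\Xi\to0$ uniformly for $0\le t\le T$. All the error terms above therefore have vanishing expectation.

Expectations of polynomials in $(\mathbf X,\mathbf Y)$ are bounded and uniformly Lipschitz in $t$. Along a subsequence they converge to positive functionals on commuting polynomials in bounded variables. By the spectral theorem, these are probability measures on the unit tangent bundle. They solve the classical continuity equation, so the measure at $t=T$ is the image of the measure at $t=0$ under $\Phi_\theta$. The two measures are equal by Eq.~\eqref{eq:almost}. Since the initial measure can be fixed before $\theta$ is chosen, this contradicts Lemma~\ref{lem:rigid}(a).
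\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Let $\mathcal T_k=\E\,\pi_k(\hat U_\theta)$. Then $\E\,\pi_k(\hat U(n))=\mathcal T_k^n$ and $\mathcal T_k\Pi_k=\Pi_k\mathcal T_k=\Pi_k$. Take $c,\eta$ from Lemma~\ref{lem:pair} and set $e^{-\gamma}=1-c/2$. We claim that there is no sequence $N\to\infty$ of unit vectors $\xi$ and numbers $\zeta$ with
\begin{equation}\label{eq:quasi}
\Pi_k\xi=0,\qquad|\zeta|\ge e^{-\gamma},\qquad\|(\mathcal T_k-\zeta)\xi\|\to0 .
\end{equation}
Given the claim, the resolvent of $\mathcal T_k$ on $\ker\Pi_k$ is bounded uniformly for $|\zeta|\ge e^{-\gamma}$ and large $N$. Cauchy's formula on the circle $|\zeta|=e^{-\gamma}$ then gives Eq.~\eqref{eq:gap}.

We prove the claim by induction on $k$, the case $k=0$ being empty. Suppose that Eq.~\eqref{eq:quasi} holds. Let $\nu$ be a limit of the Husimi measures of $\xi$, in the variables $r_1,\dots,r_k,r_1',\dots,r_k'$.

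\textit{Paired configurations have no weight.} Let $\ell$ refer to the first factor $V$ and the first factor $\bar V$, and let $E_0$ project onto $\ell=0$. This projector commutes with $\pi_k(K)$, and on its range $\pi_k$ reduces to $\pi_{k-1}$. The induction hypothesis gives $E_0\xi\to0$.

Fix $0<\eta'<\eta$. Let $\chi(\ell)$ equal one for $\ell\le\eta'N$, vanish for $\ell\ge\eta N$, and be linear in $\ln\ell$ in between. Since $\mathcal H=\mathcal O(\Lambda)$, we have $\|[\mathcal H,\chi]\|\le C/\ln(\eta/\eta')$. Integration over a cycle gives a bound of the same form for $[\mathcal T_k,\chi]$. For $\xi'=\chi(1-E_0)\xi$, Lemma~\ref{lem:pair} now yields
\[
\frac c2\|\xi'\|\le\|(\mathcal T_k-\zeta)\xi'\|\le\frac C{\ln(\eta/\eta')}+o(1).
\]
By Eqs.~\eqref{eq:product} and~\eqref{eq:separation}, the distribution of $\ell/S$ converges to that of $|r_1-r_1'|$ under $\nu$. Letting $\eta'\to0$ gives $\nu(r_1=r_1')=0$.

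Permutations of the factors $\bar V$, and the action of $\hat P$ on the first factor $V$, commute with $\pi_k(K)$ and preserve Eq.~\eqref{eq:quasi}. Hence $\nu(r_1=r_i')=\nu(r_1=Pr_i')=0$ for every $i$.

\textit{Unpaired configurations dephase.} Take $m$ from Lemma~\ref{lem:words}. Write $\pi=\pi_k(\hat U(m))$ and $G_j=\sum_i[g_{\bt,j}(r_i)-g_{\bt,j}(r_i')]$. Duhamel's formula and Egorov's theorem give
\[
\partial_{\theta_j}\pi=iN\pi\,[\Op(G_j)+O(1/N)].
\]
For $\kappa>0$, put $F_j=G_j/(\kappa+|G|^2)$ and $R=\kappa/(\kappa+|G|^2)$, so that $1=R+\sum_jG_jF_j$. Integration by parts in $\theta_j$, including the boundary terms, gives
\[
\E\,\pi\Op(G_jF_j)=\frac1{iN}\,\E\,(\partial_{\theta_j}\pi)\Op(F_j)+O(1/N)=O(1/N)
\]
at fixed $\kappa$. It follows that
\[
\limsup_{N\to\infty}\|\mathcal T_k^m\xi\|^2\le\E\int R^2\,d\nu .
\]
By Lemma~\ref{lem:words}(a) and the previous step, for $\nu$-almost every configuration the analytic function $\bt\mapsto G$ is not identically zero. It is then non-zero for almost every $\bt$, and the right side tends to zero as $\kappa\to0$. But Eq.~\eqref{eq:quasi} gives $\|\mathcal T_k^m\xi\|\ge e^{-\gamma m}-o(1)$, a contradiction.
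\end{proof}

Every monomial of degree $k$ in the entries of $\hat U(n)$ and degree $k$ in their conjugates thus has its Haar average up to $C_ke^{-\gamma n}$. Changes of norm cost only powers of $D$, so the dimer forms an approximate $k$-design for $K$ after $O(k\ln N)$ cycles, for each fixed $k$ and large $N$.

The case $k=2$ already thermalises every initial state. Let $\hat A=\Op(a)$, with $a$ smooth, real and of mean zero. Since $|\bra r\hat P\ket r|=|x|^N$, we have $\Tr\hat P_\pm\hat A=O(1)$. The two parity components of a Haar-evolved state are independent and uniformly distributed in direction, so the Haar average of $\avg{\hat A}^2$ is $O(1/N)$. The Hilbert-Schmidt norm of $\hat A\otimes\hat A$ is $O(N)$. Theorem~\ref{th:gap} therefore gives, uniformly in the initial state,
\begin{equation}\label{eq:allstates}
\E\,\avg{\hat A}_n^2\le C\,(N^{-1}+Ne^{-\gamma n}).
\end{equation}
We apply this to $w\cdot r$ and $(w\cdot r)^2-\frac13$. At every time $n\ge2\gamma^{-1}\ln N$, the ratio $C(n)/C_{\rm diag}$ equals one with root-mean-square error $O(N^{-1/2})$.

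The Shannon entropy $\mathcal S=-\sum_i|c_i|^2\ln|c_i|^2$ is controlled at the same times. Let $c_i$ be the coefficients of the evolved pure state in any fixed basis of parity eigenstates, such as the Floquet modes of the jitter-free drive. The Haar average of $\sum_i|c_i|^4$ is at most $\max_\pm2/(D_\pm+1)\le4/D$, and Theorem~\ref{th:gap} adds an error $O(\sqrt D\,e^{-\gamma n})$. By Jensen's inequality, $\E\,\mathcal S\ge\ln D-\ln4-o(1)$. The scaled entropy $\mathcal S/\ln D$ thus tends to one.

For a coherent initial state, we can locate the onset of thermalisation exactly to leading order.

\begin{theorem}\label{th:sharp}
Let $r_0$ not be a pole, and let $N,n\to\infty$. Then, in probability,
\begin{equation}
\frac{C(n)}{C_{\rm diag}}\to
\begin{cases}
0&\text{if }\limsup n/n_*<1,\\
1&\text{if }\liminf n/n_*>1 .
\end{cases}
\end{equation}
In the second case, which has no upper limit on $n$, we also have $\avg{\Op(a)}_n\to\int a\,dr$ in probability for every smooth $a$.
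\end{theorem}

\begin{proof}
The first case follows from Theorem~\ref{th:growth}. For the second it suffices to prove the last assertion. Call a sequence of times \textit{thermal} if that assertion holds along it. By Eq.~\eqref{eq:allstates}, we may assume that $n\le2\gamma^{-1}\ln N$.

Each derivative of $a\circ\Phi^m$ grows at most exponentially in $m$. Iterating Eq.~\eqref{eq:egorov} therefore gives an error $O(e^{Cm}/N)$, which is $o(1)$ for $m\le c_2\ln N$ with some $c_2>0$. Let $\nu_j$ be the Husimi measure after $j$ cycles. For such $m$,
\[
\E\bigl[\avg{\Op(a)}_{j+m}^2\bigm|\theta_1,\dots,\theta_j\bigr]=\iint\E\bigl[a(\Phi^mr)\,a(\Phi^mr')\bigr]\,d\nu_j(r)\,d\nu_j(r')+o(1).
\]
Take $a$ real and of mean zero. By Lemma~\ref{lem:classical}(a), the time $j+m$ is thermal if $m\to\infty$, $m\le c_2\ln N$, and
\begin{equation}\label{eq:criterion}
(\nu_j\otimes\nu_j)\{\Delta<e^{-c_1m}\}\to0\quad\text{in probability}.
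\end{equation}

Choose a small $\beta>0$, and set $j=\lfloor(1-\beta)n_*\rfloor$ and $m=\lceil\beta c_1^{-1}\ln N\rceil$. Then $e^{-c_1m}\le N^{-\beta}$. The distribution of $w\cdot r$ under a Husimi measure is that of $\hat w/(S+1)$, with each eigenvalue broadened into a rescaled beta distribution of the same mean and of variance $O(1/N)$. By Theorem~\ref{th:growth}, under $\nu_j$ it is asymptotically Gaussian with width $N^{-\beta/2+o(1)}$. Pairs with $|r-r'|<N^{-\beta}$ therefore have vanishing weight.

By Eq.~\eqref{eq:local}, $\nu_j$ concentrates at $r_j$. The law of $r_j$ tends to $dr$, so $r_j$ stays away from the poles with high probability. This controls the other three distances in $\Delta$ and proves Eq.~\eqref{eq:criterion}. Hence $j+m=[1+O(\beta)]n_*$ is thermal.

At a thermal time, $\nu_j\otimes\nu_j\to dr\,dr'$ weakly in probability, so Eq.~\eqref{eq:criterion} holds for any $m\to\infty$. For small enough $\beta$, the target time $n$ is reached by a bounded number of further steps, each of diverging length at most $c_2\ln N$. It is therefore thermal.
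\end{proof}

We finally turn to strictly periodic driving. Draw $\theta_1,\dots,\theta_M$ once and repeat this waveform for ever. The drive then has period $MT$, differs from $J_0+\mu\cos\omega t$ by at most $\varepsilon$, and has Floquet operator $\hat U_F=\hat U(M)$.

\begin{corollary}
Let $N\to\infty$ and $M/\ln N\to\infty$, however slowly.

(a) For each fixed $j\ge1$, the spectral form factor $\E|\Tr\hat P_\pm\hat U_F^j|^2$ tends to the circular-unitary-ensemble value $j$.

(b) For smooth $a$, the diagonal elements of $\hat A=\Op(a)$ in any orthonormal basis of Floquet modes satisfy $\E\,D^{-1}\sum_i|A_{ii}-\int a\,dr|^2\to0$.

(c) If $uT/\pi$ is irrational, then $\E\int\overline{|C/C_{\rm diag}-1|}\,dr_0\to0$. The bar denotes the infinite-time average over multiples of the period.
\end{corollary}

\begin{proof}
The error in Eq.~\eqref{eq:gap} is now smaller than every power of $N$. Averages of fixed degree may thus be replaced by Haar averages. For Haar-random $W\in\mathrm U(d)$ and $j\le d$, we have $\E|\Tr W^j|^2=j$~\cite{Diaconis}, which proves (a).

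By Schur's lemma, the same formula gives $\E\,W^{-j}AW^j=(j-1)A/(d^2-1)$ for traceless $A$. Blocks connecting $V_+$ and $V_-$ average to zero. Let $\hat A$ be either $\Op(a)$, with $a\neq0$ real and of mean zero, or a fixed pure-state projector. In both cases $\E\Tr(\hat A\hat U_F^{-j}\hat A\hat U_F^j)=o(\|\hat A\|_2^2)$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Time averaging preserves the diagonal elements, so the usual quantum-ergodicity argument gives, for every fixed $R$,
\[
\E\sum_i|A_{ii}|^2\le\E\,\Bigl\|\frac1R\sum_{j=1}^R\hat U_F^{-j}\hat A\hat U_F^j\Bigr\|_2^2=\|\hat A\|_2^2\,[R^{-1}+o(1)].
\]
This proves (b). It also shows that the Floquet-basis coefficients of a state satisfy $\E\sum_i|c_i|^4\to0$, uniformly over states chosen independently of the offsets.

For (c), let the offsets tend to infinity at fixed $N$, as in Lemma~\ref{lem:algebra}. In the rotating frame, $\hat S_z^2$ averages to $[S(S+1)-\hat S_x^2]/2$. Up to a constant, the limiting eigenphases of $\hat U_F$ are $M(\alpha m+uTm^2/N)$, with $m=-S,\dots,S$ and $\alpha$ arbitrary. For irrational $uT/\pi$ and generic $\alpha$, the differences between distinct levels are non-zero and pairwise distinct modulo $2\pi$. This property fails exactly when a certain symmetric polynomial in the eigenvalues vanishes. That polynomial is analytic in $\bt$, so the property holds almost surely.

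The standard dephasing estimate~\cite{Reimann} now gives
\[
\overline{\avg{\hat A}^2}=\Bigl(\sum_i|c_i|^2A_{ii}\Bigr)^2+\sum_{i\ne j}|c_i|^2|c_j|^2|A_{ij}|^2\le\sum_i|c_i|^2A_{ii}^2+\|\hat A\|^2\sum_i|c_i|^4 .
\]
For coherent initial states, $\int|c_i|^2dr_0=1/D$. Both terms therefore vanish on average when $a$ has mean zero. The functions $w\cdot r$ and $(w\cdot r)^2-\frac13$ are bounded combinations of finitely many such $a$, which proves (c).
\end{proof}

\section{Conclusions}

We have proved that arbitrarily weak cycle-to-cycle jitter in the tunnelling rate makes the Bose-Hubbard dimer chaotic and thermalising, for every non-zero interaction and every modulation. One classical number fixes both the quantum Lyapunov exponent, $\lambda_Q=2\lambda/T$, and the thermalisation time, $t_*=\lambda_Q^{-1}\ln N$. These statements concern typical individual realisations, in which the state stays pure. For this model they turn the connection observed numerically in Ref.~\cite{Kidd2020} into a theorem, and extend it from the FOTOC to all moments of the propagator.

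The results do not cover the monochromatic drive, $\varepsilon=0$. No statement for all parameters can hold there, since energy is conserved when $\mu=\varepsilon=0$, and regular regimes are observed for $\mu\ne0$~\cite{Kidd2020}. Our periodic drives have a period that grows slightly faster than $\ln N$. They generically break time-reversal symmetry, which explains the appearance of the unitary rather than the orthogonal ensemble, and eigenstate thermalisation is proved for all but a vanishing fraction of their modes. The constants $\gamma$, $C_k$ and $N_k$ come from compactness arguments and are not explicit. Their dependence on $\varepsilon$, which would determine how much jitter an experiment needs at a given atom number, remains open.

\end{document}
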